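\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gh}{\widehat{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
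\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}

\title[Global local model diagrams]{Global Local Model Diagrams for Breuil--Kisin Modules with Descent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cY^{\leq\mu}$ be the stack of Breuil--Kisin modules with $\Gh$-structure, tame descent data, and Hodge--Tate weights bounded by $\mu$. Under a connectedness hypothesis, Hjelle compared $\cY^{\leq\mu}$ with a Pappas--Zhu local model one chart at a time. We prove, for every tamely ramified group over every $p$-adic field, that a single $p$-adic formal scheme is a torsor over both spaces under an explicit smooth affine group. This group can be taken to be the centralizer of the inertial type as soon as the depth $\delta$ of the type and the height $h$ of $\mu$ satisfy $\delta>h$ and $\delta\geq 2h-1$. Both inequalities are optimal. In particular, there are types for which local model diagrams with torus torsors exist on charts, but no such diagram exists globally.
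\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following data are fixed throughout. Let $p$ be any prime, and let $K/\bQ_p$ be a finite extension with uniformizer $\pi_K$ and residue field $k$. Let $L=K'(\pi_K^{1/e})$, where $p\nmid e$ and $K'/K$ is a finite unramified extension containing the $e$-th roots of unity. Every finite tame extension of $K$ lies in such a field. Put $\Gamma=\operatorname{Gal}(L/K)$, with inertia subgroup $I$. Let $G$ be a connected reductive group over $K$ which splits over $L$, and let $\Gh$ be its dual group. The coefficient ring $\cO$, with uniformizer $\varpi$ and residue field $\bF$, is the ring of integers of a finite extension of $\bQ_p$ containing all conjugates of $L$.

We fix a \emph{type}, that is, a $1$-cocycle $\tau:\Gamma\to\Gh(\cO)$. We also fix dominant cocharacters $\mu=(\mu_\kappa)$ of $\Gh$, indexed by the embeddings $\kappa:K\to\cO[1/p]$. The \emph{height} of $\mu$ is
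\[
h=\max_{\iota:k\to\bF}\ \sum_{\kappa\mid\iota}\ \max_{a}\,\langle a,\mu_\kappa\rangle ,
\]
where $a$ runs over the roots of $\Gh$ and $0$. Let $\cY^{\leq\mu}$ be the stack over $\Spf\cO$ of Breuil--Kisin $(\Gamma,\Gh)$-torsors of type $\tau$ bounded by $\mu$. Let $\Gr^{\leq\mu}$ be the corresponding Pappas--Zhu local model, and $\Gr^{\leq\mu,\wedge}$ its $p$-adic completion. The definitions are recalled in Section~\ref{sec:prelim}.

\subsection{Context: Local model diagrams}
The spaces $\cY^{\leq\mu}$ and $\Gr^{\leq\mu,\wedge}$ are quotients of one formal scheme by two actions of a positive loop group, namely $\varphi$-conjugation and left translation. This group is infinite-dimensional. Pappas and Rapoport \cite{PR09} observed that, modulo $p^a$, the two actions of a deep congruence subgroup have the same orbits. This \emph{straightening} gives a diagram of torsors under a finite-dimensional group, but only modulo $p^a$, and the group grows with $a$. Caraiani and Levin \cite{CL} treated tame descent data in the same way.

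For results over $\Spf\cO$, the closest earlier work is that of Hjelle \cite{Hje}, where $K=\bQ_p$. Assuming that a certain Bruhat--Tits group scheme has connected fibers, \cite[Theorem 1]{Hje} shows that $\cY^{\leq\mu}$ and $\Gr^{\leq\mu,\wedge}$ have a common smooth cover. This cover is a disjoint union of charts. Suppose in addition that $G$ is unramified, that $\Gh_{\mathrm{der}}$ is simply connected, and that $\tau$ is lowest alcove and $d$-generic for an integer $d>h$. Then \cite[Theorem 2]{Hje}, which extends \cite[Theorem 5.3.3]{LLHLM}, provides charts which are torsors under a maximal torus $\widehat T$ over open subsets of both spaces. These charts glue in the special fiber, but their construction does not make them glue over $\cO$.

We ask whether one formal scheme can be a torsor over the whole of both spaces, and how generic $\tau$ must be for the group to be $\widehat T$.

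\subsection{The global local model theorem}
Let $u$ be the variable of the Breuil--Kisin ring of $L$. For $n\geq1$, adding a trivialization modulo $u^n$ defines torsors
\[
\cY_n\to\cY^{\leq\mu},\qquad \Gr_n\to\Gr^{\leq\mu,\wedge}
\]
under a smooth affine group scheme $J_n$. The smallest of these groups, $J_1$, is the product over the embeddings $k\to\bF$ of the centralizer of $\tau|_I$ in $\Gh$. In the situation of \cite[Theorem 2]{Hje} it is $\widehat T$.

Let $m_n\geq n$ be the first index at which the congruence filtration of the adjoint loop group jumps (Section~\ref{sec:depth}). We call
\[
\delta_n=(p-1)m_n/e
\]
the \emph{depth} at level $n$. If $\tau$ is $d$-generic for an integer $d$, then $\delta_1\geq d$. The decisive condition is
\begin{equation}\label{eq:star}
\delta_n>h\quad\text{and}\quad\delta_n\geq 2h-1. \tag{$*$}
\end{equation}

\begin{maintheorem}[Theorem~\ref{thm:deep}]\label{main1}
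Let $G$, $\tau$ and $\mu$ be arbitrary, and let $n\geq1$ satisfy $n\geq 3eh/(p-1)$. Then $\cY_n\cong\Gr_n$ as $p$-adic formal schemes. Hence $\cY^{\leq\mu}$ is a $p$-adic formal algebraic stack, and there is a diagram
\[
\begin{tikzcd}
&\Gr_n\arrow[dl]\arrow[dr]&\\
\cY^{\leq\mu}&&\Gr^{\leq\mu,\wedge}
\end{tikzcd}
\]
in which both arrows are $J_n$-torsors. If $G=\GL_r$, the same holds for every $n$ satisfying \eqref{eq:star}.
\end{maintheorem}

\begin{maintheorem}[Theorem~\ref{thm:lowest}]\label{main2}
Let $G$ be arbitrary, and assume \eqref{eq:star} for $n=1$. Then there is a canonical isomorphism $\cY_1\cong\Gr_1$, equivariant for $\varphi$-conjugation by $J_1$. Thus the diagram above exists with $n=1$, and
\[
\cY^{\leq\mu}\cong[\Gr_1/^{\varphi}J_1].
\]
\end{maintheorem}

Neither theorem has a connectedness hypothesis or a condition on $\pi_1(\Gh)$. In particular they apply to the ramified unitary group of \cite[\S7.2]{Hje}, where connectedness fails. Since $K$ is arbitrary, they also cover wildly ramified Weil restrictions of tame groups. In the situation of \cite[Theorem 2]{Hje}, Theorem~\ref{main2} gives a global diagram of $\widehat T$-torsors for $(2h-1)$-generic types, which is no extra condition when $h\leq2$. Without descent data, it applies whenever $2h<p$.

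\subsection{Optimality}
Diagrams of torus torsors on charts only require $\delta_1>h$ (Corollary~\ref{cor:charts}). One might expect the same for a global diagram. This is false.

\begin{maintheorem}[Section~\ref{sec:examples}]\label{main3}
Let $K=\bQ_{p^2}$, $G=\GL_2$ and $\mu=((h,0),(h,0))$ with $h\geq1$. For all integers $h\leq d\leq d'\leq p-1-d$, there is a type for which $J_1$ is a torus, $\delta_1=(pd+d')/(p+1)$, and the following hold.
\begin{enumerate}
\item If $d=d'=h$, then $\cY^{\leq\mu}$ has a point near which no torus torsor over $\cY^{\leq\mu}$ is a formal scheme.
\item If $d\leq 2h-2$, then no formal scheme is a torus torsor over both $\cY^{\leq\mu}$ and $\Gr^{\leq\mu,\wedge}$.
\end{enumerate}
\end{maintheorem}

In (1) we have $\delta_1=h$. In (2), for $h\geq2$, the choice $d=2h-2$ and $d'=p-1-d$ gives
\[
\delta_1=2h-1-\frac{4h-2}{p+1}.
\]
So for each $h\geq1$, condition \eqref{eq:star} is the weakest lower bound on $\delta_1$ under which Theorem~\ref{main2} holds for all $p$ and $G$. By Weil restriction these are also examples over $\bQ_p$, and for $d>h$ they satisfy the hypotheses of \cite[Theorem 2]{Hje}.

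\subsection{The method}
Let $X$ be the matrix of Frobenius. We correct $X$ by an element $\xi(X)$ of the adjoint group, chosen so that $\varphi$-conjugation of $X$ becomes left translation of $\xi(X)^{-1}X\xi(X)$. At level one, $\xi$ is the Frobenius equivariant trivialization given by Dwork's trick, as in \cite{Kis}. The resulting map is then the Hodge--Pink period map of \cite[\S5]{PR09}, \cite{GL12} and \cite{HH}. Genestier and Lafforgue also develop an integral theory from estimates of this kind \cite{GL11,GL12}. Our task is to show that the map extends to the formal models and is an isomorphism there. The exact bound comes from the logarithmic derivative of $X$, together with the fact that the first jumps of the filtration are prime to $p$. The obstruction in Theorem~\ref{main3} is a class in the first coherent cohomology of the punctured affine plane.

\begin{remark}
For split groups over ramified fields, without descent data, local model diagrams modulo $p$ are used by Bartlett \cite{Bar} and by Pham and Yin \cite{PY}. For $\GL_2$ and $h=1$, Le Hung, M\'ezard and Morra \cite{LHMM} compare $\cY^{\leq\mu}$ with a global model modulo a power of $p$. Section~\ref{sec:straight} below adapts arguments of \cite{PR09} and \cite[\S\S5--6]{Hje}. The new arguments are in Sections~\ref{sec:global} and~\ref{sec:examples}.
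\end{remark}

\subsection{Future work}
One constant is left undetermined. For a general group at a level $n>1$, we do not know whether \eqref{eq:star} suffices. Theorem~\ref{main3} only shows that the constant $3$ in Theorem~\ref{main1} cannot be replaced by a constant less than $2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rings and groups}
Let $E(v)$ be the minimal polynomial of $\pi_K$ over $W(k)$, and fix a conjugate $\pi\in\cO$ of $\pi_K$. Let $W$ be the ring of Witt vectors of the residue field of $L$. For an $\cO$-algebra $R$, put $R_W=R\otimes_{\bZ_p}W$. Let $\fS_R$ be the $E(v)$-adic completion of $R_W[u]$, where $v=u^e$. The group $\Gamma$ acts on $W$ naturally, and on $u$ as it acts on $\pi_K^{1/e}$.

If $R$ is $p$-adically complete, then $\fS_R=R_W[[u]]$. In that case $\varphi$ denotes the $R$-linear endomorphism which is Frobenius on $W$ and sends $u$ to $u^p$. It commutes with $\Gamma$.

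We let $\Gamma$ act on $\Gh_\cO$ by its pinned action twisted by $\tau$, and diagonally on points over $\fS_R$. The group $\Gamma/I$ permutes the factors of $\cO_W$ freely, and $\#I$ is invertible in $\cO$. So on semilinear $\cO_W$-modules, taking $\Gamma$-invariants is exact and commutes with base change over $\cO$, and higher cohomology vanishes. In particular, invariant points of smooth groups lift to invariant points along equivariant nilpotent thickenings.

Let $H$ be the adjoint group of $\Gh_\cO$, and put $\fh=\Lie H$. The adjoint representation identifies $H$ with a closed subgroup of $\GL(\fh)$ \cite[Propositions 3.3.8 and 5.3.5]{Con}, so we regard its points as matrices. We write $\bar A$ for the image in $H$ of a point $A$ of $\Gh$, and $X^\gamma=\gamma^{-1}X\gamma$ for the action of $\gamma\in H$ on $X\in\Gh$.

\subsection{Loop groups and depth}\label{sec:depth}
Put
\[
L^+\cG(R)=\Gh(\fS_R)^\Gamma,\qquad L\cG(R)=\Gh(\fS_R[1/E])^\Gamma .
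\]
The first is a pro-smooth affine group scheme over $\cO$, and the second is ind-affine. On $p$-adically complete algebras we have exact sequences
\[
1\to N_n(R)\to L^+\cG(R)\to J_n(R)\to1,\qquad J_n(R)=\Gh(R_W[u]/u^n)^\Gamma .
\]
Here $J_n$ is smooth and affine, and $N_n/N_{n+1}$ is a vector group. The constant loops identify $J_1$ with a $\varphi$-stable subgroup of $L^+\cG$.

Define $N_n^{\ad}$ in the same way, with $H$ in place of $\Gh$. Then $N_i^{\ad}/N_{i+1}^{\ad}$ is the vector group attached to
\[
\fh_i=(\fh\otimes_{\bZ_p}Wu^i)^\Gamma .
\]
Let $m_n$ be the least $i\geq n$ with $\fh_i\neq0$, or $\infty$ if $H$ is trivial. Thus $N_n^{\ad}=N_{m_n}^{\ad}$. Recall that $\delta_n=(p-1)m_n/e$.

\begin{lemma}\label{lem:depth}
Assume $H\neq1$. Then $\fh_i\cong\fh_{i+e}\cong\fh_{pi}$ for all $i$, and $m_1\leq e$. If $d$ is an integer with $m_1/e>d/p$, then $\delta_1\geq d$.
\end{lemma}

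\begin{proof}
The isomorphisms are given by $v$ and $\varphi$. The monomials $u,\dots,u^e$ realize all characters of $I$, so $m_1\leq e$. Finally, $pm_1-ed$ is positive and $\fh_{pm_1-ed}\cong\fh_{m_1}\neq0$, so $pm_1-ed\geq m_1$.
\end{proof}

For unramified $G$ and $d\geq0$, a type is $d$-generic in the sense of \cite[\S2.5.5]{Hje} if the values of the roots at the associated point of the apartment are at distance more than $d/p$ from $\bZ$. The least such distance is then $m_1/e$, so $\delta_1\geq d$.

\subsection{The affine Grassmannian and the stack $\cY^{\leq\mu}$}
The sheaf $L^+\cG\backslash L\cG$ is open in the $\Gamma$-fixed locus of the ind-projective affine Grassmannian of $\Gh$ over $\fS$. Indeed, a fixed point lifts to $L\cG$ exactly when its torsor has an invariant section. Invariant sections modulo $E$ form a smooth scheme over the base, and they lift to $\fS_R$.

For a field $F$ of characteristic zero over $\cO$, the ring $\fS_F$ is a product of power series rings indexed by the embeddings $L\to F$, and $\Gamma$ permutes these freely. Choose an extension of each $\kappa$ to $L$. The generic fiber of $L^+\cG\backslash L\cG$ becomes a product of affine Grassmannians of $\Gh$, indexed by $\kappa$. We define $\Gr^{\leq\mu}$ to be the reduced closure of the product of the Schubert varieties of the $\mu_\kappa$.

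Its preimage $L^{\leq\mu}\cG\subset L\cG$ is an affine scheme, reduced and flat over $\cO$. By flatness, it is stable under translation by $L^+\cG$ on both sides and under conjugation by $H(\fS)^\Gamma$. Let $\cL$ be its $p$-adic completion. As it is affine, $\cL(R)=L^{\leq\mu}\cG(R)$ for $p$-adically complete $R$. Set
\[
X\star A=A^{-1}X\varphi(A),
\]
and define fppf quotients over $\Spf\cO$ by
\[
\cY^{\leq\mu}=[\cL/_{\star}L^+\cG],\qquad \cY_n=[\cL/_\star N_n],\qquad \Gr_n=N_n\backslash\cL .
\]
Then $\Gr_n$ is a flat $p$-adic formal scheme. The map $\cL\to\Gr_n$ is the limit of a tower of torsors under vector groups, so it has a section over every affine base.

\begin{remark}
For $K=\bQ_p$ and $\pi_K=-p$, these are the objects of \cite{Hje}. The strictly Frobenius invariant cocycles fixed in \cite[\S2.7]{Hje} take values in $\Gh(\cO)$. The loop groups there are conjugated by an element trivializing $\tau$, which turns $\varphi$ into the twisted Frobenius $\varphi_c$. See \cite[\S4.3]{Hje} for this and for the moduli interpretation.
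\end{remark}

\begin{remark}
Our loop groups are those of the invariant pushforward $\cG$ of $\Gh$ to the $v$-line, whose neutral component $\cG^\circ$ is a Pappas--Zhu group scheme. Even if $\cG\neq\cG^\circ$, the local model $M$ of $\cG^\circ$ \cite{PZ,Lev} maps isomorphically to $\Gr^{\leq\mu}$. The map is proper, and is an isomorphism on generic fibers. Over $\overline\bF$, the map of affine flag varieties is a torsor under $\pi_0(\cG|_{v=0})$. This group permutes the connected components freely, because the Kottwitz homomorphism is injective on it \cite[Proposition 3]{HR}. As $M_{\overline\bF}$ is connected, $M\to\Gr^{\leq\mu}$ is a closed immersion, hence an isomorphism by flatness. The proofs below do not use this remark.
\end{remark}

\section{Contraction and straightening}\label{sec:straight}

Choose integers $h_\kappa\geq\max_a\langle a,\mu_\kappa\rangle$ such that $\sum_{\kappa\mid\iota}h_\kappa=h$ for every $\iota$. Let $P\in(\cO\otimes W(k))[v]$ be the polynomial with components
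\[
P_\iota=\prod_{\kappa\mid\iota}(v-\kappa(\pi_K))^{h_\kappa}.
\]
It is $\Gamma$-invariant, and $P(0)$ is a unit multiple of $\pi^h$. Moreover $\pi^{-h}P$ is a monic polynomial of degree $h$ in $v/\pi$ with integral coefficients. Therefore
\begin{equation}\label{eq:division}
v^i\in \sum_{0\leq j<h}\cO_W\,\pi^{i-j}v^j+P\,\cO_W[v]\qquad(i\geq h).
\end{equation}

\subsection{Bounds for poles}

\begin{lemma}\label{lem:poles}
Let $R$ be $p$-adically complete, $X\in\cL(R)$ and $x=\bar X$.
\begin{enumerate}
\item The matrices $Px$, $Px^{-1}$ and $P\frac{dx}{du}x^{-1}$ have entries in $\fS_R$.
\item If $i\geq1$ and $\gamma\in H(\fS_R)^\Gamma$ is congruent to $1$ modulo $u^iP$, then $X^\gamma\in N_i(R)X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=(t_1,t_2,\dots)$ be formal coordinates on $H$ at the identity, and let $\gamma(t)\in H(\cO[[t]])$ be the universal point. For (2), it suffices to show that
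\[
c(t)=X^{\gamma(Pt)}X^{-1}\in\Gh(\fS_R[[t]][1/E])
\]
lies in $\Gh(\fS_R[[t]])$. Indeed $c(0)=1$, and we can then substitute elements of $u^i\fS_R$ for $t$.

This claim and (1) make sense for every $\cO$-algebra, and assert the vanishing of certain polar coefficients. Since $L^{\leq\mu}\cG$ is reduced and flat, we can check them over an algebraically closed field $F$ of characteristic zero.

Consider a factor $F[[s]]$ of $\fS_F$ lying over $\kappa$. There $P$ vanishes to order $h_\kappa$. We have $x=as^\nu b$ with $a,b\in H(F[[s]])$, where $\nu$ pairs with every root to at most $h_\kappa$. Hence $Px^{\pm1}$ is regular. So is $P$ times
\[
x'x^{-1}=a'a^{-1}+s^{-1}\operatorname{Ad}(a)\nu+\operatorname{Ad}(as^\nu)(b'b^{-1}),
\]
because $\nu=0$ when $h_\kappa=0$. Finally, write $\gamma(Pt)=\exp(Py)$ with $y\in\fh\otimes(t)F[[s,t]]$, and identify $\fh_F$ with $\Lie\Gh_{\mathrm{der},F}$. Then $c(t)=\exp(-Py)\exp(Px(y))$ is regular.
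\end{proof}

\subsection{Straightening}

\begin{lemma}\label{lem:straight}
Let $a\geq1$, and assume that $\pi^aR=0$ and $\delta_n>h+a-1$. For every $X\in\cL(R)$, the map $A\mapsto(X\star A)X^{-1}$ is a bijection from $N_n(R)$ to itself.
\end{lemma}

\begin{proof}
By \eqref{eq:division}, $P$ divides $v^{h+a-1}$ in $\fS_R$. Let $A\in N_i(R)$ with $i\geq n$. Then $\varphi(\bar A)\equiv1$ modulo $u^{pm_i}$, and $pm_i-e(h+a-1)>m_i\geq i$. So $\varphi(\bar A)\equiv1$ modulo $u^{i+1}P$. By Lemma~\ref{lem:poles}(2),
\[
\Psi(A):=X\varphi(A)X^{-1}=\varphi(A)\cdot X^{\varphi(\bar A)}X^{-1}\in N_{i+1}(R).
\]
Thus the endomorphism $\Psi$ of $N_n(R)$ is a $u$-adic contraction. For each $B\in N_n(R)$, the equation $A=\Psi(A)B^{-1}$ therefore has a unique solution.
\end{proof}

If $h=0$, then $\bar X\in H(\fS_R)$, and $\Psi$ is a contraction for every $R$. In that case $\cY_n=\Gr_n$ for all $n$, and Theorems~\ref{main1} and~\ref{main2} hold. \emph{From now on we assume $h\geq1$.}

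\subsection{Consequences on charts}
We will twice use that a morphism of $\cO$-flat $p$-adic formal schemes is an isomorphism if it is one modulo $\pi$. This needs no finiteness assumption.

\begin{proposition}\label{prop:local}
Assume $\delta_n>h$. Then $\cY_n$ is a flat $p$-adic formal scheme, and $\cY_n=\Gr_n$ modulo $\pi$. Every affine open $\Omega\subset\Gr_n$ is isomorphic to the open subset of $\cY_n$ with the same special fiber.
\end{proposition}

\begin{proof}
The equality modulo $\pi$ is Lemma~\ref{lem:straight} with $a=1$. Let $\cL_\Omega\subset\cL$ be the preimage of $\Omega$, and choose a section $\sigma:\Omega\to\cL_\Omega$. By the same lemma, the map
\[
\Omega\times N_n\to\cL_\Omega,\qquad (y,A)\mapsto\sigma(y)\star A,
\]
is well defined and is an isomorphism modulo $\pi$. Both sides are flat, so it is an isomorphism. Hence $[\cL_\Omega/_\star N_n]\cong\Omega$, and these open substacks cover $\cY_n$.
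\end{proof}

Taking $n$ large, we see that $\cY^{\leq\mu}=[\cY_n/J_n]$ is a $p$-adic formal algebraic stack.

\begin{corollary}\label{cor:charts}
Assume that $\delta_1>h$ and that $J_1$ is diagonalizable. Then $\Gr^{\leq\mu,\wedge}$ and $\cY^{\leq\mu}$ have open covers whose corresponding members have a common $J_1$-torsor.
\end{corollary}

\begin{proof}
Embed $\Gr^{\leq\mu}_\bF$ as a locally closed subscheme of a projective space, in such a way that right translation by $J_1$ extends linearly. The ideal of the boundary is spanned by semi-invariant forms, so $\Gr^{\leq\mu}_\bF$ is covered by stable affine opens. Their preimages in $\Gr_{1,\bF}$ are affine and stable under both actions of $J_1$. Now apply Proposition~\ref{prop:local}.
\end{proof}

\section{The global local model theorem}\label{sec:global}

Fix $n\geq1$ and put $m=m_n$. In this section, a \emph{flat} algebra means a $p$-adically complete flat $\cO$-algebra.

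\subsection{A period ring}
For flat $R$, let $C=C_R$ be the $p$-adic completion of $R_W[u,v/\pi]$. This is a version of the usual ring $S_{\max}$. Give the monomial $\pi^bu^l$, where $b\in\bZ$ and $l\geq0$, the \emph{weight} $l+eb$. Then $C\subset R_W[1/p][[u]]$ consists of the sums of $R_W$-multiples of monomials whose weights are non-negative and tend to infinity. The ring $C$ contains $\fS_R$ and is stable under $\varphi$ and $\Gamma$. It is $u$-adically complete, because $u^e\in\pi C$. Put
\[
\fa=u^m\pi^{h-1}C,\qquad D=D_R=\fS_R/u^mP .
\]
The ring $D$ is free over $R_W$ on the $u^l$ with $0\leq l<m+eh$.

\begin{lemma}\label{lem:C}
The projection $\fS_R\to D$ extends to a continuous equivariant homomorphism $C\to D[1/p]$. It maps $\fa$ into $u^mD$, and $\fa\cap u^iC$ into $u^iD+\pi D$.
\end{lemma}

\begin{proof}
By \eqref{eq:division}, a monomial $\pi^bu^l$ of weight $w$ with $l\geq m$ is equal in $D[1/p]$ to an $\cO_W$-linear combination of monomials $\pi^{b'}u^{l'}$ of weight $w$ with $m\leq l'<m+eh$. This gives the extension.

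The ideals $\fa$ and $u^iC$ are defined by conditions on the individual coefficients, so it suffices to treat monomials. A monomial in $\fa$ has $w\geq m+e(h-1)$. Then $eb'=w-l'>-e$, so $b'\geq0$. If the monomial also lies in $u^iC$, then $w\geq i$, and $b'=0$ forces $l'\geq i$.
\end{proof}

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
Assume $\delta_n>h$. Suppose that to each $X\in\cL(R)$ we have attached an element $\xi(X)\in H(C_R)^\Gamma$, functorially in the flat algebra $R$, such that:
\begin{enumerate}
\item[(a)] $\xi(X)\equiv1$ modulo $\fa$;
\item[(b)] $\xi(X\star A)=\varphi(\bar A)^{-1}\xi(X)$ for $A\in N_n(R)$;
\item[(c)] $\xi(X^\gamma)\equiv\xi(X)$ modulo $u^{i+1}C$ for $i\geq m$ and $\gamma\in N_i^{\ad}(R)$.
\end{enumerate}
Let $\bar\xi(X)$ be the image of $\xi(X)$ in $H(D_R)$. Then $X\mapsto N_nX^{\bar\xi(X)}$ defines an isomorphism $\Pi:\cY_n\to\Gr_n$.
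\end{proposition}

\begin{proof}
For any $p$-adically complete $R$, let $\overline N(R)$ be the group of elements of $H(\fS_R/u^mP)^\Gamma$ congruent to $1$ modulo $u^m$. It is a quotient of $N_m^{\ad}(R)$. By Lemma~\ref{lem:poles}(2), the conjugation action of $N_m^{\ad}$ on $\Gr_n$ factors through $\overline N$.

By (a) and Lemma~\ref{lem:C}, we have $\bar\xi(X)\in\overline N(R)$ for flat $R$. The universal case gives a morphism $\bar\xi:\cL\to\overline N$, and hence $\Pi:\cL\to\Gr_n$. Since $\cL\times N_n$ is flat, identity (b) holds for $\bar\xi$ over any base. For $A\in N_n$ we get
\[
\Pi(X\star A)=N_n\bigl(\varphi(A)A^{-1}X\bigr)^{\bar\xi(X)}=\Pi(X).
\]
So $\Pi$ descends to $\cY_n$. By Proposition~\ref{prop:local}, it remains to show that $\Pi$ is an isomorphism modulo $\pi$.

Modulo $\pi$ we have $\cY_n=\Gr_n$, and $u^mP=u^{m+eh}$ divides $u^{pm}$. Thus (b) says that $\bar\xi$ descends to $\Gr_n$, and $\Pi$ is the endomorphism $y\mapsto y^{\bar\xi(y)}$. Let $\pi R=0$ and $y'\in\Gr_n(R)$. Via $\gamma=\bar\xi(y)$, the solutions of $\Pi(y)=y'$ correspond bijectively to the fixed points of
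\[
\overline N(R)\to\overline N(R),\qquad\gamma\mapsto\bar\xi\bigl((y')^{\gamma^{-1}}\bigr).
\]
Apply (a), (c) and Lemma~\ref{lem:C} over the flat base $\cL\times N_i^{\ad}$. They show that this map sends elements congruent modulo $u^i$ to elements congruent modulo $u^{i+1}$, for $m\leq i<m+eh$. It therefore has exactly one fixed point.
\end{proof}

\subsection{The lowest level}

\begin{theorem}\label{thm:lowest}
Assume \eqref{eq:star} for $n=1$. Then there is a canonical isomorphism $\cY_1\cong\Gr_1$, equivariant for the $\star$-action of $J_1$ on both sides.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:depth} we have $m\leq e$. So $p-1\geq\delta_1>h\geq1$, and $p\geq3$.

Let $R$ be flat and $X\in\cL(R)$. Expand $x=\bar X$ over $R_W[1/p][[u]]$, and put
\[
x_0=x(0),\qquad y=xx_0^{-1}=\sum_l y_lu^l .
\]
Call a matrix \emph{integral} if its entries lie in $R_W$. Let $\mathcal B$ be the set of matrices
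\[
1+\sum_{l\geq m}b_lu^l\quad\text{with $\pi^{h\lfloor l/m\rfloor}b_l$ integral for all $l$.}
\]
This is a $u$-adically closed group. It contains the scalar $P/P(0)$, since $m\leq e$ and the coefficient of $v^j$ in $P/P(0)$ lies in $\pi^{-j}\cO_W$.

\emph{Step 1: $y\in\mathcal B$.} The element $y$ is $\Gamma$-invariant and congruent to $1$ modulo $u$, hence modulo $u^m$. For $m\leq l<2m$, it follows that $y_lu^l\in\fh_l\otimes R[1/p]$, and that
\[
Pu\frac{dx}{du}x^{-1}=Pu\frac{dy}{du}y^{-1}\equiv P(0)\sum_{l=m}^{2m-1}l\,y_lu^l\pmod{u^{2m}}.
\]
If $p\nmid l$, Lemma~\ref{lem:poles}(1) now shows that $\pi^hy_l$ is integral. If $p\mid l$, then $l/p<m$, so $\fh_l\cong\fh_{l/p}=0$ and $y_l=0$.

Thus $y$, and therefore also $(P/P(0))y$, satisfies the conditions defining $\mathcal B$ in degrees less than $2m$. On the other hand,
\[
\frac{P}{P(0)}\,y=P(0)^{-2}\,(Px)\,\bigl(P(0)x_0^{-1}\bigr).
\]
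All coefficients of this matrix become integral after multiplication by $\pi^{2h}$. This gives the conditions in degrees at least $2m$. So $(P/P(0))y\in\mathcal B$, and hence $y\in\mathcal B$.

\emph{Step 2: Dwork's trick.} On matrices congruent to $1$ modulo $u$, the map
\[
\alpha\mapsto x\varphi(\alpha)x_0^{-1}=y\cdot x_0\varphi(\alpha)x_0^{-1}
\]
is a $u$-adic contraction. Its unique fixed point $\alpha(X)$ is the limit of the iterates of $1$, so it is a $\Gamma$-invariant point of $H$. The map preserves $\mathcal B$, because $\pi^hx_0^{\pm1}$ is integral and $\lfloor l/m\rfloor+2\leq\lfloor pl/m\rfloor$ for $l\geq m$. Hence $\alpha(X)\in\mathcal B$.

By construction, $\alpha(X)$ modulo $u^i$ depends only on $x$ modulo $u^i$. By uniqueness,
\begin{equation}\label{eq:alpha}
\alpha(X\star A)=\bar A^{-1}\alpha(X)\bar A(0)\qquad(A\in L^+\cG(R)).
\end{equation}

\emph{Step 3: The criterion.} Put $\xi(X)=\varphi(\alpha(X))$. The term of degree $l\geq m$ in $\alpha(X)$ contributes to $\xi(X)$ an integral multiple of $\pi^{-h\lfloor l/m\rfloor}u^{pl}$. The weight of this monomial is at least
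\[
pl-\frac{ehl}{m}=l+\frac lm\,e(\delta_1-h)\geq l+e(\delta_1-h).
\]
By \eqref{eq:star}, the monomial lies in $\fa\cap u^{l+1}C$. This shows that $\xi(X)\in H(C)^\Gamma$, and proves (a) and (c) of Proposition~\ref{prop:criterion}. Condition (b) follows from \eqref{eq:alpha}. We obtain an isomorphism $\Pi:\cY_1\to\Gr_1$.

Finally, let $A\in J_1(R)$ and $B=\varphi(A)$. By \eqref{eq:alpha}, $\xi(X\star A)=\bar B^{-1}\xi(X)\bar B$. Write $X\star A=(A^{-1}B)(B^{-1}XB)$, and note that conjugation by $N_1^{\ad}$ fixes $A^{-1}B$ modulo $N_1$. This gives
\[
\Pi(X\star A)=N_1\,A^{-1}B\cdot B^{-1}X^{\bar\xi(X)}B=\Pi(X)\star A.\qedhere
\]
\end{proof}

\subsection{Deeper levels}
At a deeper level we replace the constant term $x_0$ by a truncation. A truncation is no longer a point of the group, so we first work with matrices.

\begin{theorem}\label{thm:deep}
Put $c=1$ if $G=\GL_r$, and $c=2$ otherwise. If $\delta_n>ch$ and $\delta_n\geq(c+1)h-1$, then $\cY_n\cong\Gr_n$.
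\end{theorem}

Since $\delta_n\geq(p-1)n/e$, this implies Theorem~\ref{main1}.

\begin{proof}
Let $R$ be flat and $X\in\cL(R)$. If $c=2$, put $M=P\bar X$. If $c=1$, let $\nu_\kappa$ be the least entry of $\mu_\kappa$, and let $M$ be $X$ times the scalar with components $\prod_{\kappa\mid\iota}(v-\kappa(\pi_K))^{-\nu_\kappa}$. In both cases $M$ and $P^cM^{-1}$ have entries in $\fS_R$. For $c=2$ this is Lemma~\ref{lem:poles}, and for $c=1$ it follows from the Cartan decomposition in the same way.

For $A\in N_n(R)$, put $a=\bar A$ if $c=2$ and $a=A$ if $c=1$. Then $a\equiv1$ modulo $u^m$. For $\GL_r$, this holds because the center contributes jumps only at multiples of $e$, where $\fh_i\neq0$ as well.

We have $\varphi(P)\in\pi^hC^\times$, since $v^p/\pi\in\pi C$. So $\pi^{ch}\varphi(M)^{-1}$ has entries in $C$. For $i\geq m$, put $z_i=u^{pi}/\pi^{ch}$. The two hypotheses on $\delta_n$ say that
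\[
z_i\in u^{i+1}C\quad(i\geq m),\qquad z_m\in\fa .
\]
Let $\widetilde M$ be the sum of the terms of $M$ of degree less than $m$ in $u$. For a matrix $\eta$ over $C$ congruent to $1$ modulo $u^mC$, put
\[
F_M(\eta)=\varphi(\widetilde M)\varphi(\eta)\varphi(M)^{-1}.
\]
Then $F_M(1)=1+\varphi(\widetilde M-M)\varphi(M)^{-1}$ is congruent to $1$ modulo $z_m$. If $\eta\equiv\eta'$ modulo $u^iC$, then $F_M(\eta)\equiv F_M(\eta')$ modulo $z_i$. So $F_M$ is a $u$-adic contraction. Its unique fixed point $\eta(X)$ is $\Gamma$-invariant and congruent to $1$ modulo $z_m$.

Replacing $X$ by $X\star A$ replaces $M$ by $a^{-1}M\varphi(a)$ and leaves $\widetilde M$ unchanged. By uniqueness, $\eta(X\star A)=\eta(X)\varphi(a)$.

Replacing $X$ by $X^\gamma$, with $\gamma\in N_i^{\ad}(R)$ and $i\geq m$, replaces $M$ by a matrix $M'\equiv M$ modulo $u^i$. Then
\[
F_M(\eta)-F_{M'}(\eta)=F_{M'}(\eta)\,\varphi(M'-M)\,\varphi(M)^{-1}\equiv0\pmod{z_i}.
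\]
Iterating from $1$, we get $\eta(X^\gamma)\equiv\eta(X)$ modulo $u^{i+1}C$.

So $\eta^{-1}$ satisfies (a), (b) and (c) of Proposition~\ref{prop:criterion} as a matrix. If $c=1$, we take $\xi$ to be its image in $H$.

If $c=2$, we retract onto $H$. Since invariants are exact, $\Lie H\otimes W$ has a $\Gamma$-stable complement $\mathfrak c$ in $\End(\fh)\otimes W$. The map
\[
H\times\mathfrak c\to\End(\fh),\qquad(g,b)\mapsto g(1+b),
\]
over $\cO_W$ is \'etale at $(1,0)$. Hence $\eta(X)^{-1}=\xi(X)(1+b)$ for unique $\xi(X)\in H(C)$ congruent to $1$ modulo $u$ and $b\in\mathfrak c\otimes uC$. Uniqueness gives $\Gamma$-invariance and (b). The entries of $\xi-1$ are power series over $\cO_W$, without constant term, in the entries of $\eta^{-1}-1$. This gives (a) and (c), and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Examples: Optimality of the bounds}\label{sec:examples}

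This section proves Theorem~\ref{main3}.

\subsection{The types}
Take $K=K'=\bQ_{p^2}$, $\pi_K=-p$ and $e=p^2-1$, so that $E=v+p$ and $\Gamma=I$. Let $G$, $\mu$, $d$ and $d'$ be as in Theorem~\ref{main3}. The ring $\fS_R$ has two factors, labeled $0$ and $1$, which $\varphi$ exchanges. Put
\[
l_0=pd+d',\qquad l_1=pd'+d,
\]
so that $pl_0=l_1+ed$ and $pl_1=l_0+ed'$. Let $\tau=\diag(\chi,1)$, where $I$ acts on $u^{l_0}$ in the factor $0$ through $\chi^{-1}$. The jumps in $[1,e]$ are $l_0$, $l_1$, $e-l_0$, $e-l_1$ and $e$. The least of these is $l_0$, so $\delta_1=(pd+d')/(p+1)$. We have $J_1=T\times T$, where $T$ is the diagonal torus.

Conjugation by $\diag(u^{l_j},1)$ identifies the factor $j$ of $L^+\cG(R)$ with the group of matrices in $\GL_2(R[[v]])$ which are upper triangular modulo $v$. We use these coordinates from now on. Put $U(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Then
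\[
\varphi\bigl(U(b_0),U(b_1)\bigr)=\bigl(U(v^{d'}\varphi(b_1)),\,U(v^{d}\varphi(b_0))\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{main3}(1)]
Let $d=d'=h$. The point $(\diag(1,v^h),\diag(1,v^h))$ of $\cL(\bF)$ is fixed under $\star$ by $(U(\lambda),U(\lambda))$ for every constant $\lambda$. So its automorphism group contains $\bG_a$. This subgroup acts trivially on the fiber of any torus torsor, so the total space has points with non-trivial automorphisms.
\end{proof}

For (2), we may therefore assume that $d\leq2h-2$ and $\delta_1>h$. In particular $h\geq2$, and Proposition~\ref{prop:local} applies to $\cY_1$. We extend scalars along $W(\bF)\to W(\overline\bF)$, so that the residue field is algebraically closed and all tori split.

The scheme $\Gr^{\leq\mu}$ is the square of an Iwahori local model for $\GL_2$, whose special fiber we denote by $\bM$. By \cite[Theorem 9.3]{PZ}, $\bM$ is the union of the two $h$-dimensional Schubert varieties $S\ni\diag(v^h,1)$ and $S'\ni\diag(1,v^h)$. These are normal \cite[Theorem 0.3]{PR08}.

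The affine Weyl group is infinite dihedral. So $\bM$ contains two Schubert varieties of each dimension $i\in[1,h]$, and they meet in the union of those of dimension $i-1$. There is one of dimension zero, a point $o$. In particular $S\setminus S'$ and $S'\setminus S$ are affine spaces $\bA^h$. The second is parametrized by
\[
X_1(z)=\begin{pmatrix}1&z\\0&E^h\end{pmatrix},\qquad z=z_0+z_1v+\dots+z_{h-1}v^{h-1}.
\]

\subsection{A family over the punctured plane}
Put
\[
a=d-h+1,\qquad\Lambda=\cO/p^a\varpi,\qquad\epsilon=\binom{d}{h-1}(-p)^a\in\Lambda .
\]
Then $\epsilon\neq0$ because $d<p$, and $p^h\Lambda=0$ because $d\leq2h-2$. Let $(s,t)$ be the bottom row of $g\in\SL_2$. Let $\cF$ be the quotient of $(\SL_2\times\bA^h)_\Lambda$ by the relation
\[
(U(\lambda)g,\,z)\sim(g,\,z+\lambda\epsilon v^{h-1}).
\]
Over $\bA^2\setminus\{0\}$, the sections $\left(\begin{smallmatrix}1/t&0\\s&t\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1/s\\s&t\end{smallmatrix}\right)$ of $\SL_2$ differ by $U(1/st)$. So $\cF$ is the $\bA^h$-bundle over $\bA^2_\Lambda\setminus\{0\}$ whose transition function adds $\epsilon/st$ to $z_{h-1}$. Its special fiber is $(\bA^2\setminus\{0\})\times\bA^h$.

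\begin{lemma}\label{lem:family}
Put $X_0(g)=g\diag(E^h,1)$. Then $(g,z)\mapsto(X_0(g),X_1(z))$ defines a morphism $\cF\to\cY_1$.
\end{lemma}

\begin{proof}
We first check that the pair lies in $\cL$. For $X_1(z)=\diag(1,E^h)U(z)$ this is clear. For $X_0(g)$ we lift to a flat ring. Write $g=\left(\begin{smallmatrix}b&b'\\s&t\end{smallmatrix}\right)$. Over the $\cO$-flat ring $\cO[\SL_2][y]/(ty+b'sp^h)$, consider
\[
\begin{pmatrix}bE^h+y&b'\\ s(E^h-p^h)&t\end{pmatrix}
=g\begin{pmatrix}E^h&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-s(y+bp^h)&1\end{pmatrix}.
\]
Its determinant is $E^h$ and its lower left entry is divisible by $v$, so it lies in the loop group. The factorization shows that it is bounded by $(h,0)$ after inverting $p$. It therefore lies in the flat closure. Modulo $(p^h,y)$ it is $X_0(g)$.

Next we check the relation. Expanding $v^d=(E-p)^d$ gives $v^d=qE^h+\epsilon v^{h-1}$ for some $q\in\Lambda[v]$. Hence
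\[
\bigl(X_0(U(\lambda)g),X_1(z)\bigr)\star\bigl(U(\lambda),U(\lambda q)\bigr)
=\bigl(BX_0(g),X_1(z+\lambda\epsilon v^{h-1})\bigr),
\]
where $B=g\,U(\lambda v^{d'}\varphi(q)E^h)\,g^{-1}$. The pair $(U(\lambda),U(\lambda q))$ lies in $N_1$. Since $d'\geq2$, we have $B\equiv1$ modulo $v^2$, so $(B,1)\in N_e$. Now $p^{a+1}\Lambda=0$ and $\delta_e=p-1>d+1=h+a$. By Lemma~\ref{lem:straight}, left translation by $(B,1)$ does not change the image of a point in $\cY_1$.
\end{proof}

Every line bundle on the special fiber of $\cF$ is trivial. So the reduction of a section of a line bundle on $\cF$ is a polynomial in $s,t,z_0,\dots,z_{h-1}$, well defined up to a scalar.

\begin{lemma}\label{lem:obstruction}
Let $f$ be a section of a line bundle on $\cF$, with reduction $\bar f$. Then $\partial\bar f/\partial z_{h-1}$ vanishes at $s=t=0$.
\end{lemma}

\begin{proof}
Suppose not. Specialize $z_0,\dots,z_{h-2}$ to elements of $\Lambda$ in such a way that $\bar f(0,0,z_{h-1})$ has non-zero derivative. This polynomial then has a root whose multiplicity $\nu$ is prime to $p$. By Hensel's lemma, $\bar f=f_1f_2$ over $\overline\bF[[s,t]]$, where $f_1$ is monic of degree $\nu$ and $(f_1,f_2)$ is the unit ideal.

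Let $\Omega$ be the punctured spectrum of $\Lambda[[s,t]]$. Over $\Omega$, the zero scheme of $f$ has an open and closed subscheme $\Delta$ with reduction $\{f_1=0\}$. It is flat over $\Lambda$, since $\bar f$ is not a zero divisor. Hence $\Delta$ is finite flat of degree $\nu$ over $\Omega$. On each of the two charts, take $\nu^{-1}$ times the trace of $z_{h-1}$ on $\Delta$. The two functions differ by $\epsilon/st$, so
\[
\epsilon/st\in\Lambda[[s,t]][1/s]+\Lambda[[s,t]][1/t].
\]
Comparing coefficients of $1/st$ gives $\epsilon=0$, a contradiction.
\end{proof}

Taking $\bar f=z_{h-1}$ already shows that the identification $\cY_{1,\bF}=\Gr_{1,\bF}$ does not lift to $\Lambda$. It remains to exclude all other diagrams.

\subsection{Proof of Theorem~\ref{main3}(2)}
Suppose that $Z$ is a torsor over $\cY^{\leq\mu}$ under a torus $T'$, and also a torus torsor over $\Gr^{\leq\mu,\wedge}$. Put $Z'=Z\times_{\cY^{\leq\mu}}\cY_1$. Its special fiber has two maps $q_1,q_2$ to $\bM\times\bM$. The first passes through $\cY_{1,\overline\bF}=\Gr_{1,\overline\bF}$. The second passes through $Z$, and so lifts to $\Spf\cO$. Each is a composite of two torus torsors.

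\emph{Step 1: Two sets of coordinates.} Both maps induce bijections on irreducible components. Two of the four components of $\bM\times\bM$ meet in codimension one exactly when they share a factor. Consequently the open set
\[
\mathcal U=q_1^{-1}\bigl(\bM\times(S'\setminus S)\bigr)
\]
is also the preimage under $q_2$ of a product of $\bM$ with an open cell $\bA^h$, in some order. Let $w_0,\dots,w_{h-1}$ be the pullbacks of the coordinates on this cell. The cell is affine and $q_2$ lifts. So the $w_i$ lift to the open formal subscheme of $Z'$ with underlying space $\mathcal U$.

Let $V=q_1^{-1}(S\times\bA^h)$, an irreducible component of $\mathcal U$. For a normal variety $Y$, every torus torsor on $Y\times\bA^h$ comes from $Y$. So $q_1$ and $q_2$ give decompositions
\[
V\cong V_1\times\bA^h_z\cong V_2\times\bA^h_w .
\]
For the first, we identify the part of $\Gr_{1,\overline\bF}$ over $S\times\bA^h$ with $\widetilde S\times T\times\bA^h$ by means of the section $X_1(z)$. Here $\widetilde S$ is the natural $T$-torsor over $S$, and $V_1$ is a $T'$-torsor over $\widetilde S\times T$. The decompositions define vector fields $\partial/\partial z_i$ and $\partial/\partial w_i$ on $V$. Consider the function
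\[
\Phi=\sum_{i=0}^{h-1}\frac{\partial w_i}{\partial z_{h-1}}\cdot\frac{\partial z_{h-1}}{\partial w_i}
\]
on $V$.

\emph{Step 2: $\Phi=1$ on $\Sigma=q_1^{-1}(\{o\}\times\bA^h)$.} The closed set $\Sigma$ is obtained from $\mathcal U$ by replacing a set, $h$ times in succession, with the intersection of its two irreducible components. So it has the same description in terms of $q_2$. Therefore
\[
\Sigma=\Sigma_1\times\bA^h_z=\Sigma_2\times\bA^h_w,
\]
where $\Sigma_1$ and $\Sigma_2$ are isomorphic to tori as varieties. The derivation $\partial/\partial z_{h-1}$ kills the units on $\Sigma$, hence all functions on $\Sigma_2$. On $\Sigma$ it is therefore equal to $\sum_i(\partial w_i/\partial z_{h-1})\,\partial/\partial w_i$. Applying this to $z_{h-1}$ gives $\Phi|_\Sigma=1$.

\emph{Step 3: $\Phi$ vanishes at the puncture.} Let $j:\bA^2\setminus\{0\}\to\widetilde S$ be the map defined by $X_0(g)$. It does land in $\widetilde S$, since its source is irreducible and $X_0(1)\notin S'$. On special fibers, the morphism of Lemma~\ref{lem:family} is $(s,t,z)\mapsto(j(s,t),1,z)$.

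The pullback of $V_1$ to $\bA^2\setminus\{0\}$ is trivial. So the special fiber of $\cF\times_{\cY_1}Z'$ is $(\bA^2\setminus\{0\})\times T'\times\bA^h_z$, and functions on $V$ pull back to polynomials in $s$ and $t$. Each $T'$-weight component of the pullback of $w_i$ is the reduction of a section of a line bundle on $\cF$. By Lemma~\ref{lem:obstruction}, the pullback of $\partial w_i/\partial z_{h-1}$ vanishes at $s=t=0$. Hence so does the pullback of $\Phi$.

\emph{Step 4: The contradiction.} Take the $T'$-invariant component of $\Phi$ and restrict it to the point $(1,0)$ of $T\times\bA^h$. We obtain a function $\phi$ on $\widetilde S$. It equals $1$ over $o$, and $j^*\phi$ has no constant term.

Let $\bG_m$ act on $\widetilde S$ by left translation by $\diag(\lambda^{-1},\lambda)$, and let $\phi_0$ be the invariant component of $\phi$. Then $\phi_0=1$ over $o$. The map $j$ is equivariant for scaling on $\bA^2\setminus\{0\}$, so $j^*\phi_0=0$.

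On the other hand, the leading coefficient of the determinant identifies $\widetilde S/\bG_m$ with $S\times\bG_m$. As $S$ is a projective variety, $\phi_0$ depends only on the second coordinate. Hence $\phi_0=1$ everywhere. This contradicts $j^*\phi_0=0$. \qed

\end{document}
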